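\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GD}{\Gamma_D}
\newcommand{\GN}{\Gamma_N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Dirichlet Boundary Control with Mixed Boundary Conditions:\\ Nonexistence, Relaxation, and Sharp Convergence Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Dirichlet boundary control of the Laplace equation with an $L^2$ control cost, when the control acts on part of the boundary and the rest is insulated. The standard theory needs a square integrable adjoint flux, which mixed boundary conditions can destroy. We settle the two basic questions that this leaves open. The first is existence. On a smooth connected boundary, in any dimension, every target has an optimal control only if the control acts on the whole boundary. On polygons and polyhedra, every target has an optimal control if and only if all Dirichlet--Neumann angles are smaller than $\pi$. The second is convergence. The standard finite element method always converges, but its limit solves a relaxed problem. In 2D we prove two-sided error bounds. At a flat junction the control error is asymptotic to $\pi|c|\,|\ln h|^{-1/2}$, where $c$ is the singular coefficient of the relaxed state. One extra unknown per junction restores an algebraic rate.
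\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$. Let $\GD\subset\Gamma$ be a closed set of positive surface measure, and put $\GN=\Gamma\setminus\GD$. Given a target $y_d\in L^2(\Omega)$, we look for a control $u\in L^2(\GD)$ minimizing
\begin{equation}\label{cost}
J(u,y)=\frac12\|y-y_d\|_{L^2(\Omega)}^2+\frac\gamma2\|u\|_{L^2(\GD)}^2,\qquad\gamma>0,
\end{equation}
where the state $y$ solves
\begin{equation}\label{state}
-\Delta y=0\ \text{ in }\Omega,\qquad y=u\ \text{ on }\GD,\qquad \partial_ny=0\ \text{ on }\GN .
\end{equation}
This is the simplest model of a heating element or an electrode attached to an otherwise insulated body.

The case $\GN=\emptyset$ is well understood. The state is defined by transposition \cite{LM,Berggren}, and the optimal control exists and is unique. Algebraic convergence rates are known on convex polygons \cite{CR,MRV}, smooth domains \cite{DGH}, general polygons \cite{AMPR15,AMPR18} and convex polyhedra \cite{PV}; see \cite{BHY,CS} for recent nonconforming methods. For \eqref{cost}--\eqref{state}, the same approach would couple the state equation to the formal optimality conditions
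\begin{subequations}\label{formal}
\begin{align}
-\Delta z&=y-y_d\ \text{ in }\Omega,\qquad z=0\ \text{ on }\GD,\qquad\partial_nz=0\ \text{ on }\GN,\label{formal_a}\\
\gamma u&=\partial_nz\ \text{ on }\GD.\label{formal_b}
\end{align}
\end{subequations}
Both transposition and \eqref{formal_b} rely on the adjoint flux $\partial_nz$ being in $L^2(\GD)$.

Where $\GD$ meets $\GN$ at an interior angle $\omega$, the flux typically behaves like $r^{\pi/(2\omega)-1}$. It is then not square integrable if $\omega\ge\pi$, and this includes a patch on a flat wall. Accordingly, the $L^2$ theory of the mixed problem assumes that the boundary is creased along the junction \cite{Brown,VV}; without a crease there is an $L^p$ theory for $p$ near $1$ \cite{OB}. It is also classical that the homogeneous mixed problem on a polygon can have nonzero solutions in $L^2(\Omega)$ \cite{Grisvard,AK}. These facts do not decide whether an optimal control exists. An unbounded but closed control-to-state operator would be enough, and homogeneous $L^2$ solutions also occur at re-entrant Dirichlet corners, where the control problem is well posed. We know of no earlier work that decides existence for \eqref{cost}--\eqref{state} without an angle restriction, or that identifies the limit of its discretizations.

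In Section~\ref{sec:analysis} we prove that the control-to-state operator is not closable as soon as $\GD$ and $\GN$ share a smooth connected piece of the boundary. No regularity of $\GD$ is needed. On polygons and polyhedra, it is closable exactly when all junction angles are smaller than $\pi$. When it is not closable, certain nonzero states can be approached at vanishing control cost, and a dense set of targets has no optimal control. On polygons we describe these targets completely.

Section~\ref{sec:fem} introduces the standard finite element method and an enriched variant, and Section~\ref{sec:error} analyzes them. Both converge to the solution $(\bar u,\bar y)$ of a relaxed problem. As an example, take $\Omega=(-1,1)\times(0,1)$, $\GD=[0,1]\times\{0\}$ and $y_d=1$. For every $\gamma$ outside a discrete set there is no optimal control, and there is a number $c\neq0$ such that elements of any fixed degree on quasi-uniform meshes give
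\[
\|\bar u-u_h\|_{L^2(\GD)}=\frac{\pi|c|}{|\ln h|^{1/2}}+O\Big(\frac1{|\ln h|}\Big),\qquad
\|\bar y-y_h\|_{L^2(\Omega)}\simeq\frac1{|\ln h|}.
\]
With one additional unknown, both errors become $O(h^t)$ for every $t<1/2$. The enrichment adapts the dual singular complement method, which Apel, Nicaise and Pfefferer \cite{ANP} developed for the Dirichlet problem with $L^2$ data.

The sharp rates and the enriched method are limited to 2D. In 3D we prove convergence and lower bounds, and we show that no rate holds for all targets once a junction angle reaches $\pi$.

\section{Analysis of the Mixed Control Problem}\label{sec:analysis}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_s$ for the norm of $H^s(\Omega)$. We set $\langle u,v\rangle=\int_{\GD}uv$, denote the norm of $L^2(\GD)$ by $\|\cdot\|_{\GD}$, and extend functions on $\GD$ by zero to $\Gamma$. The symbols $\lesssim$ and $\simeq$ hide constants independent of the data and, later, of the mesh size. Let
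\[
a(y,v)=(\nabla y,\nabla v),\qquad V=\{v\in H^1(\Omega):v=0\text{ a.e.\ on }\GD\}.
\]
For $g\in L^2(\Omega)$, let $z_g\in V$ solve $a(z_g,v)=(g,v)$ for all $v\in V$.

We use the following result for Lipschitz domains; see \cite{JK81,JK95} and \cite[Theorem 4.24]{McLean}. If $z\in H^1(\Omega)$, $\Delta z\in L^2(\Omega)$ and $\partial_nz\in L^2(\Gamma)$, then
\begin{equation}\label{necas}
z\in H^{3/2}(\Omega),\qquad\|z\|_{H^1(\Gamma)}\lesssim\|z\|_1+\|\Delta z\|+\|\partial_nz\|_{L^2(\Gamma)}.
\end{equation}

\subsection{The state equation}

The variational solutions of \eqref{state}, and the corresponding control--state pairs, form the spaces
\[
\cH=\{y\in H^1(\Omega):a(y,v)=0\ \ \forall v\in V\},\qquad \cG=\{(y|_{\GD},y):y\in\cH\}.
\]
Let $\overline\cG$ be the closure of $\cG$ in $L^2(\GD)\times L^2(\Omega)$. Our main object is the space of \emph{free states}
\[
\cN=\{s\in L^2(\Omega):(0,s)\in\overline\cG\}.
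\]
The control-to-state operator is closable if and only if $\cN=\{0\}$.

Let $\cD$ be the space of all $g\in L^2(\Omega)$ for which there is a function $Pg\in L^2(\GD)$ with
\begin{equation}\label{flux}
a(z_g,v)=(g,v)+\langle Pg,v\rangle\qquad\forall v\in H^1(\Omega).
\end{equation}
Thus $Pg=\partial_nz_g$.

\begin{definition}
A function $y\in L^2(\Omega)$ is a \emph{very weak solution} of \eqref{state} with datum $u\in L^2(\GD)$ if $(y,g)+\langle u,Pg\rangle=0$ for all $g\in\cD$.
\end{definition}

\begin{lemma}\label{lem:closure}
We have $\cG^\perp=\{(Pg,g):g\in\cD\}$. Hence $(u,y)\in\overline\cG$ if and only if $y$ is a very weak solution with datum $u$, and $\cN=\cD^\perp$.
\end{lemma}
\begin{proof}
Given $(p,g)\in L^2(\GD)\times L^2(\Omega)$, the identity $a(z_g,v)=(g,v)+\langle p,v\rangle$ always holds for $v\in V$. For $v\in\cH$ it reads $(g,v)+\langle p,v\rangle=0$. Since $H^1(\Omega)=V\oplus\cH$, the first claim follows, and it implies the others.
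\end{proof}

\begin{theorem}\label{thm:smooth}
Let $F\subset\Gamma$ be relatively open, connected and of class $C^\infty$. If $F\cap\GD$ has positive measure and $F\cap\GN\ne\emptyset$, then $\cN\ne\{0\}$.
\end{theorem}
\begin{proof}
Suppose that $\cN=\{0\}$, so that $\cD$ is dense in $L^2(\Omega)$. We use Rellich's identity with a tangential field, as is done for the energy release rate of a crack \cite{Rice}. Let $X\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ satisfy $\Gamma\cap\operatorname{supp}X\subset F$ and $X\cdot n=0$ on $F$, and put
\[
b(v,w)=\int_\Omega(\operatorname{div}X)\nabla v\cdot\nabla w-\nabla v\cdot(DX+DX^T)\nabla w.
\]
If $w$ is of class $H^2$ near $\operatorname{supp}X$, integration by parts gives
\begin{equation}\label{rellich}
2(\Delta w,X\cdot\nabla w)=2\int_\Gamma\partial_nw\;X\cdot\nabla_\Gamma w+b(w,w).
\end{equation}

Let $g\in\cD$. Choose Lipschitz functions $p_i\to Pg$ in $L^2(\Gamma)$ with $\int_\Gamma p_i=\int_\Gamma Pg$. Let $w_i$ solve $-\Delta w_i=g$, $\partial_nw_i=p_i$ on $\Gamma$, with the same mean as $z_g$. Local regularity shows that \eqref{rellich} applies to $w_i$. Moreover $w_i\to z_g$ in $H^1(\Omega)$, and by \eqref{necas} also in $H^1(\Gamma)$. Thus \eqref{rellich} holds for $z_g$. Its boundary term vanishes, because $\partial_nz_g=0$ on $\GN$ and $\nabla_\Gamma z_g=0$ a.e.\ on $\{z_g=0\}$. Therefore
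\[
2(g,X\cdot\nabla z_g)+b(z_g,z_g)=0.
\]
By density this holds for every $g\in L^2(\Omega)$. Polarization gives
\[
(f,X\cdot\nabla z_g)=-(g,X\cdot\nabla z_f)-b(z_g,z_f)\qquad\forall f,g\in L^2(\Omega).
\]
For fixed $g$, the right side is a bounded linear functional of $z_f\in V$. It therefore equals $a(z_f,v)=(f,v)$ for some $v\in V$, and so $X\cdot\nabla z_g=v\in H^1(\Omega)$. In coordinates that flatten $F$, all second derivatives of $z_g$ involving a tangential direction are thus locally square integrable. The equation controls the remaining one. Hence $z_g$ is of class $H^2$ near each point of $F$.

Now take $g=1$, $z=z_g$ and $q=-\partial_nz\in H^{1/2}_{\rm loc}(F)$. Then $q=0$ on $F\cap\GN$. Let $z^0\in H_0^1(\Omega)$ solve $-\Delta z^0=1$. By Hopf's lemma, $q^0=-\partial_nz^0$ is smooth and positive on $F$. By the maximum principle, $z\ge z^0$. On almost every normal segment ending in $F\cap\GD$, the function $z-z^0$ is $C^1$, nonnegative, and zero at the endpoint. Hence $q\ge q^0$ a.e.\ on $F\cap\GD$, and
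\[
1_{\GD}=\min\{1,q/q^0\}\in H^{1/2}_{\rm loc}(F).
\]
For an indicator function $\phi$, this means that in local charts $\iint|\phi(x)-\phi(x')|\,|x-x'|^{-d}\,dx\,dx'<\infty$. A function on a ball in $\mathbb R^{d-1}$ with this property is constant \cite{Brezis}. Since $F$ is connected, $1_{\GD}$ is a.e.\ constant on $F$, a contradiction.
\end{proof}

We turn to the \emph{polyhedral setting}: $d\in\{2,3\}$, the boundary is divided into finitely many closed polygonal faces, and $\GD$ is a union of faces. Adjacent faces may be coplanar. For $d=2$, faces are sides and edges are corners. A \emph{junction} is an edge between a Dirichlet face and a Neumann face. We call it \emph{wide} if its interior angle satisfies $\omega\ge\pi$, and \emph{flat} if $\omega=\pi$.

At a wide junction, put $\lambda=\pi/(2\omega)\in(1/4,1/2]$ and use polar coordinates $(r,\theta)$ with $\theta=0$ on $\GD$. Let $\chi_0$ be a smooth cutoff equal to $1$ near $0$. For $d=2$ put $\chi=\chi_0(r)$. For $d=3$ put $\chi=\chi_0(r)\psi(x_3)$, where $x_3$ runs along the edge, $\psi\in C_c^\infty$ and $\int\psi^2=1$. The support of $\chi$ is chosen to meet only the two adjacent faces. Define
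\[
\zeta=\chi r^{\lambda}\sin\lambda\theta,\quad \xi=-\Delta\zeta,\quad p=-\lambda\chi r^{\lambda-1}\big|_{\GD},\quad
\sigma=\chi r^{-\lambda}\sin\lambda\theta,\quad s=\sigma+z_{\Delta\sigma}.
\]
The Laplacians are taken pointwise and lie in $L^2(\Omega)$. Integrating by parts on $\{r>\delta\}$ and letting $\delta\to0$ gives
\begin{equation}\label{fluxsing}
a(\zeta,v)=(\xi,v)+\langle p,v\rangle
\end{equation}
for smooth $v$. Since $p\in L^{4/3}(\GD)$, this extends to $v\in H^1(\Omega)$. In particular $\zeta=z_\xi$.

\begin{lemma}\label{lem:free}
We have $s\in\cN$ and $(\xi,s)=\pi/2$. If $d=3$, then $\cN$ is infinite dimensional.
\end{lemma}
\begin{proof}
For $0<\rho<1$ let
\begin{equation}\label{phirho}
\phi_\rho(r,\theta)=\operatorname{Im}\frac{-1}{r^\lambda e^{i\lambda\theta}+i\rho^\lambda},\qquad\sigma_\rho=\chi\phi_\rho.
\end{equation}
The function $\phi_\rho$ is harmonic, has zero normal derivative on $\theta=\omega$, and satisfies $|\phi_\rho|\le r^{-\lambda}$ and $|\nabla\phi_\rho|\le C_\rho r^{\lambda-1}$. Green's formula, justified as for \eqref{fluxsing}, shows that $y_\rho=\sigma_\rho+z_{\Delta\sigma_\rho}\in\cH$. As $\rho\to0$, dominated convergence gives $\sigma_\rho\to\sigma$ and $\Delta\sigma_\rho\to\Delta\sigma$ in $L^2(\Omega)$. Here we use that $\nabla\chi\cdot\nabla\phi_\rho$ vanishes near $r=0$. Thus $y_\rho\to s$ in $L^2(\Omega)$.

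The trace of $y_\rho$ on $\GD$ is $u_\rho=\chi\rho^\lambda/(r^{2\lambda}+\rho^{2\lambda})$. Since $4\lambda>1$, we have $\|u_\rho\|_{\GD}^2\lesssim\rho^{1-2\lambda}\le1$. Also $u_\rho\to0$ pointwise, hence weakly. As $\overline\cG$ is weakly closed, $s\in\cN$. Taking $v=y_\rho$ in \eqref{fluxsing} gives
\begin{equation}\label{pairing}
(\xi,y_\rho)=-\langle p,u_\rho\rangle=\int_{\GD}\chi^2\,\frac{\lambda r^{\lambda-1}\rho^\lambda}{r^{2\lambda}+\rho^{2\lambda}}\longrightarrow\frac\pi2.
\end{equation}
Finally, $\sigma\notin H^1(\Omega)$. For $d=3$, functions $\psi$ with disjoint supports therefore give linearly independent free states.
\end{proof}

Let $d=2$. Number the wide junctions $x_1,\dots,x_m$, choose cutoffs with disjoint supports, and attach the index $j$ to the objects above. The \emph{exponents} of a corner of angle $\omega$ are the numbers $(l-\frac12)\pi/\omega$, $l\ge1$, if it is a junction, and $l\pi/\omega$, $l\ge1$, otherwise. The exponents not exceeding $1/2$ are exactly $\lambda_1,\dots,\lambda_m$. Let $\Lambda$ be the smallest exponent larger than $1/2$, and put
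\[
t_0=\min\{\Lambda-\tfrac12,\tfrac12\}.
\]

\begin{lemma}\label{lem:2d}
Let $d=2$ and $0<t<t_0$. For $g\in L^2(\Omega)$ put $K_j(g)=\frac2\pi(g,s_j)$ and $g^0=g-\sum_jK_j(g)\xi_j$. Then $K_i(\xi_j)=\delta_{ij}$ and
\[
\cD=\{g:K_1(g)=\dots=K_m(g)=0\},\qquad\cN=\operatorname{span}\{s_1,\dots,s_m\}.
\]
For $g\in\cD$ and $0<\rho\le\operatorname{diam}\Omega$,
\begin{align}
\|z_g\|_{3/2+t}+\|Pg\|_{H^t(\GD)}&\lesssim\|g\|,\label{reg}\\
\int_{\GD\cap\{r_j<\rho\}}|p_j|\,|Pg|&\lesssim\rho^{\,t+\lambda_j-1/2}\|g\|.\label{local}
\end{align}
Each $s_j$ is positive in $\Omega$.
\end{lemma}
\begin{proof}
By \cite[Theorem 2.4.3]{Grisvard}, $z_g$ is an $H^2$ function plus a linear combination of the cut-off corner functions $r^\mu\sin\mu\theta$, where $\mu$ runs over the exponents in $(0,1)$. At Neumann corners the sine is replaced by a cosine. By the closed graph theorem, all terms are bounded by $\|g\|$. A corner function lies in $H^{3/2+t}$ if $t<\mu-1/2$. Hence
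\begin{equation}\label{split}
z_g=w+\sum_jk_j\zeta_j,\qquad\|w\|_{3/2+t}\lesssim\|g\|.
\end{equation}
The normal derivative of $w$ lies in $H^t$ on each side, and so in $H^t(\GD)$ because $t<1/2$. Thus $g-\sum_jk_j\xi_j\in\cD$, and this function is orthogonal to every $s_i$. The computation \eqref{pairing} gives $(\xi_j,s_i)=\frac\pi2\delta_{ij}$, since the cutoffs have disjoint supports. Therefore $k_j=K_j(g)$. This proves \eqref{reg} and the descriptions of $\cD$ and $\cN$.

The second exponent at $x_j$ is $3\lambda_j$. Since $\lambda_j>1/4$, we can choose $t'$ with
\[
\max\{t,\tfrac12-\lambda_j\}<t'<\min\{\tfrac12,3\lambda_j-\tfrac12\}.
\]
For $g\in\cD$, the flux $Pg$ is bounded near $\operatorname{supp}p_j$ in $H^{t'}\subset L^q$, where $1/q=1/2-t'$. The $L^{q'}$ norm of $p_j$ on $\{r_j<\rho\}$ is $O(\rho^{\,t'+\lambda_j-1/2})$. H\"older's inequality gives \eqref{local}.

In \eqref{split}, $w$ is H\"older continuous with exponent $1/2+t>\lambda_j$ and vanishes at $x_j$. Hence $r_j^{-\lambda_j}z_g\to K_j(g)\sin\lambda_j\theta$ as $r_j\to0$. If $g\ge0$, then $z_g\ge0$, and so $K_j(g)\ge0$. Thus $s_j$ is nonnegative. It is also harmonic and nonzero, hence positive.
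\end{proof}

The positive half of the next theorem is in line with \cite{Brown,VV,Dauge}. We include a short proof that needs no condition at the vertices.

\begin{theorem}\label{thm:poly}
In the polyhedral setting, $\cN=\{0\}$ if and only if there is no wide junction. In that case every $u\in L^2(\GD)$ has a unique very weak solution $y$, and $\|y\|\lesssim\|u\|_{\GD}$.
\end{theorem}
\begin{proof}
In view of Lemma~\ref{lem:free}, we assume that there is no wide junction and show that $\cD=L^2(\Omega)$ with $\|Pg\|_{\GD}\lesssim\|g\|$. For $d=2$ this is Lemma~\ref{lem:2d}. Let $d=3$ and $z=z_g$.

Near a boundary point that is not a vertex, $\Omega$ is a wedge, possibly a half space. Take a cutoff $\chi=\chi_0(r)\psi(x_3)$ equal to $1$ near this point. Since $\partial_n\chi=0$, the function $w=\chi z$ solves a problem in the wedge with the same homogeneous boundary conditions and right side $f=\chi g-2\nabla\chi\cdot\nabla z-z\Delta\chi$. Difference quotients in $x_3$ give $\|\partial_3^2w\|\lesssim\|f\|$. Almost every cross section of $w$ thus solves a planar problem with right side $f+\partial_3^2w$. Cut the planar sector off by a large square centered at its apex, with Dirichlet conditions on the new sides. This creates no wide junction. Applying Lemma~\ref{lem:2d} and integrating in $x_3$ shows that the flux of $w$ lies in $L^2$, with norm $\lesssim\|f\|$.

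Near a vertex, placed at the origin, $\Omega$ is a cone. Let $A_\rho=\{\rho<|x|<2\rho\}$ and $A_\rho'=\Omega\cap\{\rho/2<|x|<4\rho\}$. The preceding estimate and scaling give
\[
\int_{\GD\cap A_\rho}|\partial_nz|^2\lesssim\int_{A_\rho'}\rho^{-1}|\nabla z|^2+\rho^{-3}z^2+\rho g^2 .
\]
If $\GD$ meets $A_\rho$, Friedrichs' inequality absorbs the middle term into the first. Summing over dyadic $\rho$, it remains to bound $\int|x|^{-1}|\nabla z|^2$ near the origin. Let $\varphi=\chi_0(|x|)(|x|^2+\delta^2)^{-1/2}$ with $\chi_0\ge0$ of small support. Then $\partial_n\varphi=0$ on $\Gamma$ and $\Delta\varphi\le C$, uniformly in $\delta$. Testing with $\varphi z$ and using Hardy's inequality gives
\[
\int_\Omega\varphi|\nabla z|^2=(g,\varphi z)+\frac12\int_\Omega z^2\Delta\varphi\le\|g\|\,\|z/|x|\|+C\|z\|^2\lesssim\|g\|^2.
\]
Letting $\delta\to0$, we obtain $\|\partial_nz\|_{\GD}\lesssim\|g\|$. By a partition of unity, \eqref{flux} holds for smooth $v$ vanishing near the vertices. Such $v$ are dense in $H^1(\Omega)$.
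\end{proof}

\subsection{The control problem}

Let $\tn{(u,y)}^2=\gamma\|u\|_{\GD}^2+\|y\|^2$. The \emph{relaxed problem} is to minimize $J$ over $\overline\cG$. Its unique solution $(\bar u,\bar y)$ is the orthogonal projection of $(0,y_d)$ onto $\overline\cG$ in this norm. With $\bar J=J(\bar u,\bar y)$,
\begin{equation}\label{pyth}
J(u,y)=\bar J+\tfrac12\tn{(u-\bar u,y-\bar y)}^2\qquad\forall(u,y)\in\overline\cG.
\end{equation}
Hence $\inf_\cG J=\bar J$, and every minimizing sequence converges to $(\bar u,\bar y)$. Lemma~\ref{lem:closure} gives the optimality conditions
\begin{equation}\label{opt}
\bar g:=\bar y-y_d\in\cD,\qquad\gamma\bar u=P\bar g.
\end{equation}
Also $\|\bar g\|\le\|y_d\|$, since $\bar J\le J(0,0)$.

A nonexistence result should not depend on how states are assigned to rough controls. We call any map $S:U\subset L^2(\GD)\to L^2(\Omega)$ a \emph{solution operator} if its graph lies between $\cG$ and $\overline\cG$. Such a map selects a very weak solution, and selects the variational one when it exists. An \emph{optimal control} is a minimizer of $J(u,Su)$ over $U$.

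\begin{theorem}\label{thm:exist}
If $\cN=\{0\}$, then $\overline\cG$ is the graph of a solution operator for which every target has a unique optimal control. If $0\ne s\in\cN$, then for every solution operator, every $\gamma>0$ and every $y_d$, at most one of the targets $y_d+\tau s$, $\tau\in\mathbb R$, has an optimal control.

If $\Gamma$ is smooth and connected, the first case occurs exactly when $\GN=\emptyset$. In the polyhedral setting, it occurs exactly when all junction angles are smaller than $\pi$.
\end{theorem}
\begin{proof}
By \eqref{pyth}, an optimal control exists if and only if $\bar u\in U$ and $S\bar u=\bar y$, and it then equals $\bar u$. This proves the first claim. The relaxed solution for the target $y_d+\tau s$ is $(\bar u,\bar y+\tau s)$, and $S\bar u=\bar y+\tau s$ holds for at most one $\tau$. The last two claims follow from Theorems~\ref{thm:smooth} and~\ref{thm:poly} and from $H^2$ regularity for the Dirichlet problem on smooth domains.
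\end{proof}

On polygons there is a canonical solution operator. Extend $P$ to $L^2(\Omega)$ by $Pg=Pg^0+\sum_jK_j(g)p_j$; then \eqref{flux} remains valid. Let $U$ consist of all $u\in L^2(\GD)$ with $up_j\in L^1(\GD)$ for every $j$, and define $Su$ by transposition:
\begin{equation}\label{transp}
(Su,g)=-\langle u,Pg\rangle\qquad\forall g\in L^2(\Omega).
\end{equation}
This $U$ is the largest class of controls for which all these integrals converge absolutely.

\begin{theorem}\label{thm:structure}
Let $\Omega$ be a polygon with $m\ge1$ wide junctions, and let $S$ be given by \eqref{transp}. Then $\bar u\in U\cap H^t(\GD)$ for $t<t_0$, and
\begin{equation}\label{structure}
\bar y=S\bar u+\sum_{j=1}^mc_js_j,
\end{equation}
where $c_1,\dots,c_m$ are linearly independent bounded linear functionals of $y_d$. An optimal control exists if and only if all $c_j$ vanish. If $y_d\ge0$ and $y_d\neq0$, the set of $\gamma$ for which this happens is bounded and has no accumulation point in $(0,\infty)$.
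\end{theorem}
\begin{proof}
By \eqref{reg} and \eqref{local}, $P$ maps $\cD$ into $U\cap H^t(\GD)$, and $SP$ is bounded on $\cD$. Now \eqref{opt} gives the regularity of $\bar u$. Since $\bar y-S\bar u\in\cN$, we obtain \eqref{structure} with $|c_j|\lesssim\|y_d\|$. The target $s_i$ gives $c_j=\delta_{ij}$, which proves independence. The existence criterion is the condition $S\bar u=\bar y$.

Let $\Pi$ be the orthogonal projection onto $\cN$. Testing \eqref{structure} with elements of $\cD$, and applying $\Pi$ to it, we find
\[
(I+\gamma^{-1}P^*P)\bar g=-(I-\Pi)y_d\ \text{ in }\cD,\qquad\sum_jc_js_j=\Pi y_d-\gamma^{-1}\Pi SP\bar g.
\]
Hence $\sum_jc_js_j$ is real analytic in $\gamma>0$ and tends to $\Pi y_d$ as $\gamma\to\infty$. If $y_d\ge0$ and $y_d\ne0$, this limit is nonzero because $s_1>0$.
\end{proof}

So the relaxed problem differs from the formal system \eqref{state}--\eqref{formal} in two ways. The state contains $m$ free singular terms, and the adjoint state satisfies the $m$ extra conditions $K_j(\bar g)=0$.

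\section{Finite Element Formulation and Implementation}\label{sec:fem}

From now on we work in the polyhedral setting. We use a family of conforming, shape regular, quasi-uniform simplicial meshes of size $h$ that resolve $\GD$. Let $Y_h$ be the continuous piecewise polynomials of a fixed degree $k\ge1$. Let $V_h=Y_h\cap V$, and let $U_h$ be the space of traces of $Y_h$ on $\GD$.

\subsection{The two methods}

For $u\in U_h$, let $S_hu\in Y_h$ equal $u$ on $\GD$ and satisfy $a(S_hu,v_h)=0$ for all $v_h\in V_h$. The \emph{standard method} minimizes $J(u,S_hu)$ over $U_h$. We denote its solution by $(u_h,y_h)$ and its minimum by $J_h$.

Let $z_{g,h}\in V_h$ be the Galerkin approximation of $z_g$. As in \cite{Berggren,CR}, the discrete flux $P_hg\in U_h$ is defined by
\begin{equation}\label{dflux}
a(z_{g,h},v_h)=(g,v_h)+\langle P_hg,v_h\rangle\qquad\forall v_h\in Y_h.
\end{equation}
Taking $v_h=S_hu$ gives the first of the following identities, and the second is the resulting optimality condition:
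\begin{equation}\label{dopt}
(S_hu,g)=-\langle u,P_hg\rangle,\qquad\gamma u_h=P_h(y_h-y_d).
\end{equation}

For $d=2$, put $s_{j,h}=\sigma_j+z_{\Delta\sigma_j,h}$. The \emph{enriched method} minimizes $J(u,S_hu+\sum_jb_js_{j,h})$ over $(u,b)\in U_h\times\mathbb R^m$. The $s_{j,h}$ are linearly independent, so the minimizer is unique. Its control and state $(\tilde u_h,\tilde y_h)$ satisfy
\begin{equation}\label{eopt}
\gamma\tilde u_h=P_h(\tilde y_h-y_d),\qquad(\tilde y_h-y_d,s_{j,h})=0,\quad j=1,\dots,m.
\end{equation}

\subsection{Implementation}

Each $s_{j,h}$ requires one solve with the stiffness matrix already used for $S_h$. Let $\Pi_h$ be the $L^2(\Omega)$ projection onto their span. Eliminating $b$ leaves the symmetric positive definite system
\[
\big(\gamma I+S_h^*(I-\Pi_h)S_h\big)\tilde u_h=S_h^*(I-\Pi_h)y_d.
\]
The standard method is the same system with $\Pi_h=0$, so the enrichment is an update of rank at most $m$. We assume that all integrals are evaluated exactly.

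\section{Error Analysis}\label{sec:error}

\subsection{Assumptions and Main Results}

Throughout, $y_d\in L^2(\Omega)$ and $h$ is sufficiently small. Constants may depend on $\Omega$, $\GD$, $\gamma$, $k$, $t$ and the mesh family. Put $\ell=|\ln h|$, and associate with each wide junction the quantity
\[
\eps=\begin{cases}\ell^{-1/2}&\text{if }\omega=\pi,\\ h^{1/2-\pi/(2\omega)}&\text{if }\omega>\pi.\end{cases}
\]

\begin{theorem}\label{thm:conv}
Let $d\in\{2,3\}$.
\begin{enumerate}
\item[(i)] For every target, $u_h\to\bar u$ in $L^2(\GD)$ and $y_h\to\bar y$ in $L^2(\Omega)$.
\item[(ii)] If $y_d=s$ is the free state of a wide junction, then $\|\bar u-u_h\|_{\GD}\gtrsim\eps$.
\item[(iii)] Suppose that $d=3$ and there is a wide junction. For every positive function $\rho(h)\to0$ there is a target with $\limsup_{h\to0}\|\bar y-y_h\|/\rho(h)=\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
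Let $d=2$, $m\ge1$ and $0<t<t_0$. With $c_j$ from \eqref{structure}, put $E_h=\sum_j|c_j|\eps_j$.
\begin{enumerate}
\item[(i)] The standard method satisfies
\begin{gather*}
C^{-1}E_h-Ch^t\|y_d\|\le\|\bar u-u_h\|_{\GD}\le CE_h+Ch^t\|y_d\|,\\
\|\bar y-y_h\|\lesssim E_h\max_j\eps_j+h^t\|y_d\|.
\end{gather*}
\item[(ii)] Suppose that the index set $\mathcal F$ of flat junctions is not empty, and let $|c|^2=\sum_{j\in\mathcal F}c_j^2$. For a fixed target,
\begin{align*}
\|\bar u-u_h\|_{\GD}&=\pi|c|\,\ell^{-1/2}+O(\ell^{-1}),\\
(\bar y-y_h,s_j)&=\pi^2\gamma c_j\,\ell^{-1}+O(\ell^{-3/2}),\qquad j\in\mathcal F,\\
J_h-\bar J&=\tfrac12\pi^2\gamma|c|^2\ell^{-1}+O(\ell^{-3/2}).
\end{align*}
\item[(iii)] The enriched method satisfies $\|\bar u-\tilde u_h\|_{\GD}+\|\bar y-\tilde y_h\|\lesssim h^t\|y_d\|$.
\end{enumerate}
\end{theorem}

The leading terms in (ii) depend neither on the polynomial degree nor on the mesh family. The rate in (iii) matches the regularity of $\bar u$ in Theorem~\ref{thm:structure}.

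\subsection{Preliminary estimates}

Let $Q_h$ be the $L^2(\GD)$ projection onto $U_h$. Let $I_h$ be a Scott--Zhang operator \cite{SZ} that maps $V$ into $V_h$. It satisfies
\begin{equation}\label{sz}
\|I_hv\|_1+h^{-1/2}\|v-I_hv\|_{\GD}\lesssim\|v\|_1.
\end{equation}
We also fix a smooth function $\eta$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$.

Suppose that $z_g$ has a flux $Pg$ in the sense of \eqref{flux} or \eqref{fluxsing}. Subtracting from \eqref{dflux} gives $\langle P_hg-Pg,v_h\rangle=a(z_{g,h}-z_g,v_h)$ for $v_h\in Y_h$. By Galerkin orthogonality we may set all nodal values of $v_h$ outside $\GD$ to zero, and then use an inverse estimate. Thus
\begin{equation}\label{basic}
|\langle P_hg-Pg,v_h\rangle|\lesssim\|\nabla(z_g-z_{g,h})\|\,\min\{\|\nabla v_h\|,\ h^{-1/2}\|v_h\|_{\GD}\}.
\end{equation}

\begin{lemma}\label{lem:regflux}
If $g\in\cD$, then $\|P_hg-Pg\|_{\GD}\to0$. For $d=2$, we have $\|P_hg-Pg\|_{\GD}\lesssim h^t\|g\|$.
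\end{lemma}
\begin{proof}
By \eqref{basic},
\[
\|P_hg-Pg\|_{\GD}\lesssim h^{-1/2}\|\nabla(z_g-I_hz_g)\|+\|(I-Q_h)Pg\|_{\GD}.
\]
For $d=2$, use \eqref{reg}. In general the last term tends to zero, and $z_g\in H^{3/2}(\Omega)$ by \eqref{necas}. Local polynomial approximation in fractional norms \cite{DS} gives
\[
h^{-1}\|\nabla(z_g-I_hz_g)\|^2\lesssim\iint_{|x-x'|<Ch}\frac{|\nabla z_g(x)-\nabla z_g(x')|^2}{|x-x'|^{d+1}}\,dx\,dx'\longrightarrow0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:singflux}
At a wide junction, let $p^h=p\,1_{\{r>h\}}$. Then $\|p^h\|_{\GD}\simeq\eps^{-1}$, and
\begin{gather}
\|\nabla(\zeta-z_{\xi,h})\|\lesssim h^\lambda,\qquad|\langle p-p^h,v_h\rangle|\lesssim h^{\lambda-1/2}\|v_h\|_{\GD}\quad\forall v_h\in Y_h,\label{sing1}\\
\|P_h\xi-p^h\|_{\GD}\lesssim h^{\lambda-1/2},\qquad\|P_h\xi\|_{\GD}\lesssim\eps^{-1}.\label{sing2}
\end{gather}
At a flat junction in 2D, $\|p^h\|_{\GD}^2=\ell/4+O(1)$.
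\end{lemma}
\begin{proof}
The norms of $p^h$ follow by integration. The function $\hat\zeta=\eta(r/h)\zeta\in V$ satisfies $\|\zeta-\hat\zeta\|_1+h\|\hat\zeta\|_2\lesssim h^\lambda$. Interpolating $\hat\zeta$ gives the first bound in \eqref{sing1}. The set $\{r<h\}$ meets $O(h^{2-d})$ boundary elements $e$. On each of them,
\[
\|p-p^h\|_{L^1(e)}\lesssim h^{\lambda+d-2},\qquad\|v_h\|_{L^\infty(e)}\lesssim h^{(1-d)/2}\|v_h\|_{L^2(e)}.
\]
The Cauchy--Schwarz inequality gives the second bound in \eqref{sing1}.

Together with \eqref{basic}, these bounds give $\|P_h\xi-Q_hp^h\|_{\GD}\lesssim h^{\lambda-1/2}$. The function $\hat p=\eta(r/h)p$ satisfies $\|\hat p-p^h\|_{\GD}+h\|\hat p\|_{H^1(\Gamma)}\lesssim h^{\lambda-1/2}$, so $\|(I-Q_h)p^h\|_{\GD}\lesssim h^{\lambda-1/2}$. Since $h^{\lambda-1/2}\le\eps^{-1}$, \eqref{sing2} follows.
\end{proof}

For $d=2$, the splitting $f=f^0+\sum_jK_j(f)\xi_j$ with \eqref{reg} and \eqref{sing1} yields
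\begin{equation}\label{energy}
\|\nabla(z_f-z_{f,h})\|\lesssim h^{1/2+t}\|f\|+\sum_jh^{\lambda_j}|K_j(f)|\qquad\forall f\in L^2(\Omega).
\end{equation}

\subsection{Proof of the Main Results}

Step 1 proves Theorem~\ref{thm:conv}. In Steps 2--6 we take $d=2$ and prove Theorem~\ref{thm:main}. There we use the forms
\[
B(g,f)=(g,f)+\gamma^{-1}\langle Pg,Pf\rangle,\qquad B_h(g,f)=(g,f)+\gamma^{-1}\langle P_hg,P_hf\rangle,
\]
and the norm $\|f\|_h^2=B_h(f,f)$ on $L^2(\Omega)$. By \eqref{reg} and \eqref{local}, $B$ is bounded on $\cD\times L^2(\Omega)$. By Lemma~\ref{lem:regflux}, $\|g\|_h\lesssim\|g\|$ for $g\in\cD$.

\subsubsection{Step 1: Convergence and lower bounds.}

The pair $x_h=(u_h,y_h)$ is the $\tn{\cdot}$-projection of $(0,y_d)$ onto $\cG_h=\{(u,S_hu):u\in U_h\}$. Let $x_h^*$ be the projection of $(\bar u,\bar y)$. Then $x_h^*-x_h$ is the projection of $(\bar u,\bar g)$. By \eqref{opt} and \eqref{dopt},
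\[
\gamma\langle\bar u,u\rangle+(\bar g,S_hu)=\langle P\bar g-P_h\bar g,u\rangle\qquad\forall u\in U_h.
\]
Hence $\tn{x_h^*-x_h}\le\gamma^{-1/2}\|P\bar g-P_h\bar g\|_{\GD}\to0$.

For $y\in\cH$, let $w_h\in Y_h$ have the same mean as $y$ and satisfy $a(w_h-y,v_h)=0$ for all $v_h\in Y_h$. Then $(w_h|_{\GD},w_h)\in\cG_h$ and $w_h\to y$ in $H^1(\Omega)$. So the distance to $\cG_h$ tends to zero for each element of $\cG$, and hence of $\overline\cG$. Thus $x_h^*\to(\bar u,\bar y)$, which proves (i).

If $y_d=s$, then $(\bar u,\bar y)=(0,s)$. By (i) and \eqref{dopt}, $-\langle u_h,P_h\xi\rangle=(y_h,\xi)\to\pi/2$. Now \eqref{sing2} gives (ii).

In case (iii), $\cN$ is infinite dimensional, so it contains a unit vector orthogonal to $Y_h$. For this target $y_h=0$ and $\bar y=y_d$. The linear map $y_d\mapsto\bar y-y_h$ therefore has norm at least $1$ for each $h$. The uniform boundedness principle gives (iii).\qed

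\subsubsection{Step 2: Estimate for the singular coefficients.}

\begin{lemma}\label{lem:coerc}
For all $f\in L^2(\Omega)$,
\[
\sum_jh^{\lambda_j-1/2}|K_j(f)|\le\sum_j\eps_j^{-1}|K_j(f)|\lesssim\|f\|_h.
\]
\end{lemma}
\begin{proof}
Write $K_j=K_j(f)$, $A=\sum_jh^{\lambda_j-1/2}|K_j|$ and $q=\sum_jK_jP_h\xi_j$. Since $q=P_hf-P_hf^0$, we have $\|q\|_{\GD}\lesssim\|f\|_h$.

For $M\ge4$, let $v_j\ge0$ be the piecewise linear interpolant of $(1-r_j/(Mh))_+$. If $Mh$ is small, then $\langle p_i,v_j\rangle=0$ for $i\ne j$, and
\[
\|\nabla v_j\|\lesssim1,\qquad\|v_j\|_{\GD}\lesssim(Mh)^{1/2},\qquad|\langle p_j,v_j\rangle|\gtrsim(Mh)^{\lambda_j},
\]
with constants independent of $M$. By \eqref{basic} and \eqref{sing1}, $|\langle q,v_j\rangle-K_j\langle p_j,v_j\rangle|\lesssim h^{1/2}A$. Hence
\[
(Mh)^{\lambda_j}|K_j|\lesssim(Mh)^{1/2}\|q\|_{\GD}+h^{1/2}A.
\]
Dividing by $h^{1/2}$ and summing gives $M^{1/4}A\lesssim M^{1/2}\|q\|_{\GD}+A$. Fixing $M$ large enough, we obtain $A\lesssim\|f\|_h$. By \eqref{sing2},
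\[
\Big\|\sum_jK_jp_j^h\Big\|_{\GD}\lesssim\|q\|_{\GD}+A\lesssim\|f\|_h.
\]
The $p_j^h$ have disjoint supports and norms $\simeq\eps_j^{-1}$, which proves the lemma.
\end{proof}

\subsubsection{Step 3: Estimate for the consistency error.}

\begin{lemma}\label{lem:cons}
For $g\in\cD$ and $f\in L^2(\Omega)$, we have $|B(g,f)-B_h(g,f)|\lesssim h^t\|g\|\,\|f\|_h$.
\end{lemma}
\begin{proof}
Put $q_j=p_j^h-P_h\xi_j$. Then $\gamma(B-B_h)(g,f)$ equals
\[
\langle Pg-P_hg,P_hf\rangle+\langle Pg,Pf^0-P_hf^0\rangle+\sum_jK_j(f)\big[\langle Pg,p_j-p_j^h\rangle+\langle Pg,q_j\rangle\big].
\]
Lemma~\ref{lem:regflux} handles the first two terms. By Lemma~\ref{lem:coerc}, it suffices to bound the bracket by $h^{t+\lambda_j-1/2}\|g\|$. For its first term this is \eqref{local}.

For the second term, let $v\in H^1(\Omega)$ and write
\[
\langle q_j,v\rangle=\langle q_j,v-I_hv\rangle+\langle p_j-P_h\xi_j,I_hv\rangle-\langle p_j-p_j^h,I_hv\rangle.
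\]
The first two terms are $O(h^{\lambda_j}\|v\|_1)$ by \eqref{sz}--\eqref{sing2}. For any small $\delta>0$, the third is $O(h^{\lambda_j-\delta}\|v\|_1)$, by H\"older's inequality and the trace embedding into $L^{1/\delta}(\Gamma)$. So the functional $q_j$ has norm $O(h^{\lambda_j-\delta})$ on $H^{1/2}(\GD)$. By \eqref{sing2}, it has norm $O(h^{\lambda_j-1/2})$ on $L^2(\GD)$. For $t<t_1<t_0$, interpolation and \eqref{reg} give
\[
|\langle Pg,q_j\rangle|\lesssim h^{\lambda_j-1/2+t_1(1-2\delta)}\|g\|.
\]
It remains to choose $\delta$ with $t_1(1-2\delta)\ge t$.
\end{proof}

\subsubsection{Step 4: The error equation and a duality argument.}

Define
\[
L(f)=\sum_jc_j(f,s_j)=\frac\pi2\sum_jc_jK_j(f),\qquad R(f)=B_h(\bar g,f)-B(\bar g,f).
\]
By \eqref{opt}, \eqref{transp}, \eqref{structure} and \eqref{dopt}, for all $f\in L^2(\Omega)$,
\begin{equation}\label{two}
B(\bar g,f)=-(y_d,f)+L(f),\qquad B_h(y_h-y_d,f)=-(y_d,f).
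\end{equation}
Thus $e=\bar y-y_h$ satisfies
\begin{equation}\label{erreq}
B_h(e,f)=L(f)+R(f),\qquad|R(f)|\lesssim h^t\|y_d\|\,\|f\|_h,
\end{equation}
where we used Lemma~\ref{lem:cons}. Lemma~\ref{lem:regflux} relates $e$ to the control error:
\begin{equation}\label{ctrl}
\|\gamma(\bar u-u_h)-P_he\|_{\GD}=\|P\bar g-P_h\bar g\|_{\GD}\lesssim h^t\|y_d\|.
\end{equation}
By Lemma~\ref{lem:coerc}, $|L(f)|\lesssim E_h\|f\|_h$. Also $L(\xi_j)=\frac\pi2c_j$ and $\|\xi_j\|_h\lesssim\eps_j^{-1}$. Taking $f=e$ and $f=\xi_j$ in \eqref{erreq} gives
\begin{equation}\label{twosided}
\|e\|_h\lesssim E_h+h^t\|y_d\|,\qquad E_h\lesssim\|e\|_h+h^t\|y_d\|.
\end{equation}
In particular $\|e\|_h\lesssim\|y_d\|$.

Next, let $\varphi\in\cD$ solve $B(\varphi,f)=(e,f)$ for all $f\in\cD$, so that $\|\varphi\|\le\|e\|$. Taking $f=e^0$ gives
\[
\|e\|^2=B(\varphi,e)+\sum_jK_j(e)\big[(e,\xi_j)-B(\varphi,\xi_j)\big].
\]
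The brackets are $O(\|e\|)$, and $|K_j(e)|\lesssim\eps_j\|e\|_h$. Since $L(\varphi)=0$, \eqref{erreq} and Lemma~\ref{lem:cons} give
\[
|B(\varphi,e)|\le|R(\varphi)|+|(B-B_h)(\varphi,e)|\lesssim h^t\|y_d\|\,\|e\|.
\]
Hence $\|e\|\lesssim\|e\|_h\max_j\eps_j+h^t\|y_d\|$. With \eqref{twosided}, this is the state estimate in Theorem~\ref{thm:main}(i). The control estimates follow from \eqref{ctrl} and \eqref{twosided}, because
\[
\|e\|_h-\|e\|\le\gamma^{-1/2}\|P_he\|_{\GD}\le\|e\|_h
\]
and $\max_j\eps_j\to0$.\qed

\subsubsection{Step 5: The leading term at flat junctions.}

\begin{lemma}\label{lem:flat}
For $j\in\mathcal F$ and $f\in L^2(\Omega)$, we have $\big|B_h(\xi_j,f)-\frac{\ell}{4\gamma}K_j(f)\big|\lesssim\|f\|_h$.
\end{lemma}
\begin{proof}
Let $v=-\frac12\eta(r_j/h)\chi_jr_j^{-1/2}$ in $\Omega$ and $v_h=I_hv$. Then $\|v\|_1\lesssim h^{-1/2}$. By \eqref{sz} and \eqref{sing2},
\[
\|\nabla v_h\|\lesssim h^{-1/2},\qquad\|v_h-p_j^h\|_{\GD}+\|v_h-P_h\xi_j\|_{\GD}\lesssim1.
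\]
Using \eqref{basic}, \eqref{energy} and Lemma~\ref{lem:coerc} in the second equality, we get
\[
\langle P_h\xi_j,P_hf\rangle=\langle v_h,P_hf\rangle+O(\|f\|_h)=\langle v_h,Pf\rangle+O(\|f\|_h).
\]
The support of $v_h$ misses that of $p_i$ for $i\ne j$, so $\langle v_h,Pf\rangle=\langle v_h,Pf^0\rangle+K_j(f)\langle v_h,p_j\rangle$. By \eqref{reg} and \eqref{local},
\[
\langle v_h,Pf^0\rangle=\langle p_j^h,Pf^0\rangle+O(\|f\|)=O(\|f\|).
\]
By Lemma~\ref{lem:singflux}, $\langle v_h,p_j\rangle=\ell/4+O(\ell^{1/2})$. Finally, $\ell^{1/2}|K_j(f)|\lesssim\|f\|_h$ by Lemma~\ref{lem:coerc}.
\end{proof}

Put $e^*=2\pi\gamma\ell^{-1}\sum_{j\in\mathcal F}c_j\xi_j$. Lemma~\ref{lem:flat} gives
\[
B_h(e^*,f)=\frac\pi2\sum_{j\in\mathcal F}c_jK_j(f)+O(\ell^{-1}\|f\|_h).
\]
The term $R(f)$ and the terms of $L(f)$ with $j\notin\mathcal F$ are bounded by a positive power of $h$ times $\|f\|_h$. So \eqref{erreq} yields $\|e-e^*\|_h=O(\ell^{-1})$. By \eqref{ctrl} and \eqref{sing2},
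\begin{equation}\label{profile}
u_h=\bar u+\frac\pi\ell\sum_{j\in\mathcal F}c_j\,\chi_j\,r_j^{-1/2}\,1_{\{r_j>h\}}+O(\ell^{-1})\qquad\text{in }L^2(\GD).
\end{equation}
Taking norms proves the first formula in Theorem~\ref{thm:main}(ii). For $j\in\mathcal F$, Lemma~\ref{lem:coerc} gives $K_j(e)=2\pi\gamma c_j\ell^{-1}+O(\ell^{-3/2})$, which is the second formula.

Both minima come from orthogonal projections, so $2\bar J=\|y_d\|^2-(y_d,\bar y)$ and $2J_h=\|y_d\|^2-(y_d,y_h)$. Using \eqref{two}, and then \eqref{erreq} with $L(\bar g)=0$, we find
\[
2(J_h-\bar J)=(y_d,e)=L(e)-B(\bar g,e)=L(e)+R(e)-R(\bar g).
\]
The last two terms are $O(h^t)$, and the second formula gives $L(e)=\pi^2\gamma|c|^2\ell^{-1}+O(\ell^{-3/2})$. This proves the third formula.\qed

\subsubsection{Step 6: Estimate for the enriched method.}

Let $\lambda_*=\min_j\lambda_j$. By \eqref{energy} and the Aubin--Nitsche argument, $\|s_j-s_{j,h}\|\lesssim h^{2\lambda_*}$. Let $\cD_h$ be the orthogonal complement of the $s_{j,h}$ in $L^2(\Omega)$. For $f\in\cD_h$,
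\[
|L(f)|\lesssim h^{2\lambda_*}\|y_d\|\,\|f\|\le h^t\|y_d\|\,\|f\|.
\]
By \eqref{dopt} and \eqref{eopt}, $\tilde g=\tilde y_h-y_d$ lies in $\cD_h$ and satisfies $B_h(\tilde g,f)=-(y_d,f)$ for all $f\in\cD_h$. Hence
\begin{equation}\label{enr}
|B_h(\bar g-\tilde g,f)|=|L(f)+R(f)|\lesssim h^t\|y_d\|\,\|f\|_h\qquad\forall f\in\cD_h.
\end{equation}

The matrix with entries $(\xi_i,s_{j,h})$ tends to $\frac\pi2I$, and $|(\bar g,s_{j,h})|\lesssim h^{2\lambda_*}\|y_d\|$. So there is $\hat g=\bar g-\sum_j\beta_j\xi_j\in\cD_h$ with $|\beta_j|\lesssim h^{2\lambda_*}\|y_d\|$. Since $t<t_0\le3\lambda_*-1/2$,
\[
\|\bar g-\hat g\|_h\lesssim h^{3\lambda_*-1/2}\ell^{1/2}\|y_d\|\lesssim h^t\|y_d\|.
\]
Taking $f=\hat g-\tilde g$ in \eqref{enr} gives $\|\bar g-\tilde g\|_h\lesssim h^t\|y_d\|$. Finally,
\[
\bar y-\tilde y_h=\bar g-\tilde g,\qquad\gamma(\bar u-\tilde u_h)=(P-P_h)\bar g+P_h(\bar g-\tilde g),
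\]
and Lemma~\ref{lem:regflux} completes the proof of Theorem~\ref{thm:main}.\qed

\section{An Explicit Example}

The logarithm and its constant can be seen without any discretization. Let $\Omega$ be the half disc $\{0<r<1,\ 0<\theta<\pi\}$, let $\GD=[0,1]\times\{0\}$, and take
\[
y_d=(r^{-1/2}+r^{1/2})\sin(\theta/2).
\]
With $\phi_\rho$ from \eqref{phirho} and $\lambda=1/2$, the function $y_\rho=\phi_\rho(r,\theta)+\phi_\rho(1/r,\theta)$ belongs to $\cH$. The bound $|\phi_\rho-\phi_0|\le\rho^{1/4}r^{-3/4}$ gives $\|y_\rho-y_d\|\lesssim\rho^{1/4}$. For small $\delta$, consider the average
\[
y^\delta=\frac1{|\ln\delta|}\int_\delta^1y_\rho\,\frac{d\rho}\rho\in\cH.
\]
Then $\|y^\delta-y_d\|=O(|\ln\delta|^{-1})$, and the trace of $y^\delta$ on $\GD$ is
\[
u^\delta(r)=\frac{2}{|\ln\delta|\sqrt r}\Big(\arctan\frac1{\sqrt r}-\arctan\sqrt{\frac\delta r}\Big)+O(|\ln\delta|^{-1}).
\]
Integration gives
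\[
J(u^\delta,y^\delta)=\frac{\pi^2\gamma}{2|\ln\delta|}+O(|\ln\delta|^{-2}).
\]
So the infimum is zero. It is not attained, because the zero control produces the zero state. For $\delta\ll r\ll1$, the control $u^\delta$ is close to $\pi r^{-1/2}/|\ln\delta|$. This profile and the cost agree with \eqref{profile} and Theorem~\ref{thm:main}(ii) for $c=1$ and $h=\delta$.

\begin{remark}
Large amplitudes are unavoidable. On a polygon with $c_j\neq0$ at a flat junction, \eqref{transp} and \eqref{structure} give
\[
\tfrac\pi2c_j=(\xi_j,\bar y-Su)+\langle p_j,\bar u-u\rangle\qquad\forall u\in U.
\]
If $|u|\le M$, the part of the last integral over $\{r_j<M^{-4}\}$ tends to zero as $M\to\infty$. The rest is at most $C(\ln M)^{1/2}\|\bar u-u\|_{\GD}$. By \eqref{pyth}, every control bounded by a large $M$ satisfies $J(u,Su)-\bar J\gtrsim c_j^2/\ln M$.
\end{remark}

\section{Conclusion}

We determined when $L^2$ Dirichlet control of a partly insulated body is solvable for all targets, both for smooth connected boundaries and for polygons and polyhedra. When solvability fails, minimizing sequences and standard finite element solutions converge to the same relaxed solution. In 2D, the convergence at a flat junction with nonzero singular coefficient is exactly logarithmic, and a low rank enrichment restores an algebraic rate.

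In 3D the space of free states is infinite dimensional. We have not described it explicitly. Such a description would be the natural basis for rates with smooth targets and for an enriched method in 3D.

\end{document}
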